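# ORTHOGONAL ARRAYS ATTAINING THE GILBERT–VARSHAMOV BOUND FOR ANY NUMBER OF LEVELS

Claude

*Autonomous unpublished manuscript*

Linear codes give orthogonal arrays of Gilbert–Varshamov size when the number of levels is a prime power. For other numbers of levels, the known arrays are exponentially larger once the strength is proportional to the number of factors. This paper removes the restriction to prime powers. For every $q\ge2$ and $0<\tau<1-1/q$, we show that there are $q$-level arrays with $n$ factors, strength $\lfloor\tau n\rfloor$ and at most $q^{nH_q(\tau)+o(n)}$ runs, where $H_q$ is the $q$-ary entropy function. It follows that $1-1/q$ is the exact threshold on the relative strength for exponentially small fractions to exist. The proof rests on a covering bound for integer-valued functions that lie close to a factorial model.

*AMS subject classifications.* 05B15, 62K15, 11H06.

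*Key words and phrases.* Gilbert–Varshamov bound, lattice determinant, nonregular design, orthogonal array, run size.

**1. Introduction.** A complete factorial experiment with $n$ factors at $q$ levels needs $q^n$ runs, so in practice one uses a fraction. An *orthogonal array* $\mathrm{OA}(N,n,q,t)$ is an $N\times n$ array on $q$ symbols in which any $t$ columns contain each level combination equally often. Runs may be repeated, and $t$ is called the *strength*. Such an array is the same thing as a $t$-wise independent family of hash functions. The book by Hedayat, Sloane and Stufken [9] surveys the subject.

A basic problem, going back to Rao [15], is to find the smallest run size $N(n,q,t)$. Put $\theta=1-1/q$ and
$$H_q(\tau)=\tau\log_q(q-1)-\tau\log_q\tau-(1-\tau)\log_q(1-\tau).$$
Rao's inequality gives $N(n,q,\lfloor\tau n\rfloor)\ge q^{nH_q(\tau/2)-o(n)}$. Friedman [6] for $q=2$, and Bierbrauer [2] for all $q$, proved that
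$$N(n,q,t)\ge q^n\Bigl(1-\frac{\theta n}{t+1}\Bigr).\tag{1}$$
If $q$ is a prime power, the duals of Varshamov's linear codes [19] are orthogonal arrays [4]. They give the *Gilbert–Varshamov bound*
$$N(n,q,\lfloor\tau n\rfloor)\le q^{nH_q(\tau)+o(n)},\qquad 0<\tau<\theta.\tag{2}$$

For codes, the Gilbert–Varshamov bound holds over every alphabet, by a greedy choice. For orthogonal arrays there is no such argument, because a large number of equations must hold exactly. The classical method multiplies arrays for the prime-power factors of $q$ [3], and loses an exponential factor. Kuperberg, Lovett and Peled [11] used a local limit theorem to prove $N(n,q,t)\le(cqn/t)^{ct}$ for all parameters, with an unspecified absolute constant $c$. Harvey and Sahami [8] gave an explicit construction with $(cqn/t)^{35t}$ runs, and a variant based on random linear codes. To our knowledge, (2) has not been proved for any $q$ other than a prime power.

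In this paper we prove (2) for every $q$, on the whole range $0<\tau<\theta$. We draw a random set of runs, give them positive real weights that satisfy the defining equations, and move the weights to integers. As in [11], the obstacles are real functions in the model that are almost integer-valued. Section 2 shows that there are few of these, by a recursion over blocks of factors combined with the reverse Minkowski theorem of Regev and Stephens-Davidowitz [16]. Section 3 derives the arrays and compares them with product arrays. The proofs are collected in Section 4.

We close this section with some notation. Throughout, $q\ge2$ is fixed, and $C,C_0,C_1$ and all implied constants depend only on $q$. Real functions on $\mathbb Z_q^m$ carry the inner product $\langle f,g\rangle=\mathbb E(fg)$ under the uniform measure, with norm $\|f\|$, and $\|f\|_1=\mathbb E|f|$. For a space $F$ of functions, $F_{\mathbb Z}$ is the lattice of its integer-valued members. The determinant of a lattice is its covolume in its own span.

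A *monomial* of degree $s$ is a product $\prod_{i\in S}1[x_i=a_i]$ with $|S|=s$ and all $a_i\ne0$. The monomials form a $\mathbb Z$-basis of the integer-valued functions. Let $E_s$ be the space of $s$-factor interaction contrasts. It has dimension $\binom ms(q-1)^s$, and $E_0\oplus\cdots\oplus E_s$ is spanned by the monomials of degree at most $s$. A design is *exact* on $F$ if every $f\in F$ has average $\mathbb Ef$ over its runs. Thus strength $t$ means exactness on $E_0\oplus\cdots\oplus E_t$.

**2. Properties of a truncated factorial model.**

2.1. *Blocks and truncated degrees.* Let $b$ be a sufficiently large multiple of $q$, and put $c=\theta b$ and $B=\mathbb Z_q^b$. On $B$, define
$$U_d=E_0\oplus\cdots\oplus E_d\quad(0\le d<c),\qquad U_d=\mathbb R^B\quad(d\ge c).$$
Let $V_d$ be the orthogonal complement of $U_{d-1}$ in $U_d$, where $U_{-1}=0$. On $B^r$, define
$$W_{r,j}=\bigoplus_{d_1+\cdots+d_r\le j}V_{d_1}\otimes\cdots\otimes V_{d_r}.$$
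This space is translation invariant. Its lattice of integer-valued functions has as a basis the monomials whose degrees $s_1,\ldots,s_r$ in the $r$ blocks satisfy $\sum\min(s_i,c)\le j$. Hence $W_{r,j}$ contains all monomials of degree at most $j$, and none of degree above $j/\theta$. Write $P_j$ for the orthogonal projection onto $W_{r,j}$, and $\Pi_j=P_j-P_{j-1}$.

Fix $0<\gamma\le1-1/b$, and put
$$\beta=(1+(q-1)\gamma)^b,\qquad\sigma=q^{1/\theta},\qquad A=\exp(C_0\sqrt b\log^2b),$$
where $C_0$ is sufficiently large. For $d\le c$, the concavity of $H_q$ gives $\beta\gamma^{-d}\ge q^{bH_q(d/b)}\ge\sigma^d$. Also $\sigma^c=q^b$ and $\beta=\sum_s\gamma^s\dim E_s$. Therefore
$$\max(\sigma^d,\dim U_d)\le\beta\gamma^{-d}\quad(d\le c),\qquad\sum_{d\ge0}\gamma^d\dim U_d\le2b\beta.\tag{3}$$
In particular, $\dim W_{r,j}\le(2b\beta)^r\gamma^{-j}$.

2.2. *The lattice of leading terms.* Let $\mathcal K_{r,j}=\Pi_j\bigl((W_{r,j})_{\mathbb Z}\bigr)$. The first theorem shows that this lattice has no dense sublattice. The truncation at $c$ is introduced to obtain this property.

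THEOREM 1. *Every sublattice $\Gamma$ of $\mathcal K_{r,j}$ satisfies*
$$\det\Gamma\ge\bigl((A\beta)^r\gamma^{-j}\bigr)^{-\operatorname{rank}(\Gamma)/2}.$$

2.3. *Integer-valued functions near the model.* Let $n=rb$ and $1\le t\le n$. Put $W=W_{r,t}$ and
$$R=\bigl\lceil n^5e^{C_1b}(A\beta)^r\gamma^{-t}\bigr\rceil,$$
where $C_1$ is sufficiently large. Note that $\dim W\le R$. For $\varepsilon>0$, let $Y(\varepsilon)$ be the set of integer-valued functions on $\mathbb Z_q^n$ within distance $\sqrt\varepsilon$ of $W$.

THEOREM 2. (a) *If $3R\varepsilon<1$, every $y\in Y(\varepsilon)$ is within distance $2\sqrt\varepsilon$ of $W_{\mathbb Z}$.*

(b) *For every $\varepsilon>0$, there is a set $Y_0$ of at most $3\exp(3n^2R\varepsilon)$ functions such that every $y\in Y(\varepsilon)$ is within distance $4\sqrt\varepsilon$ of $Y_0+W_{\mathbb Z}$.*

EXAMPLE 1. The indicator of a single run belongs to $Y(q^{-n})$, but not to $W$ unless $W$ is the full model. So the conclusion of (a) cannot be strengthened to $y\in W_{\mathbb Z}$.

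**3. Arrays of small run size.**

3.1. *Existence.* The two properties in Theorem 2 are enough to produce exact designs.

THEOREM 3. *Let $n$ be sufficiently large. Let $W$ be a translation-invariant space of functions on $\mathbb Z_q^n$ that contains the constants and is spanned by $W_{\mathbb Z}$. Suppose that* (a) *and* (b) *of Theorem 2 hold with an integer $R$ satisfying $\dim W\le R\le q^{2n}$. If $N\ge n^9R$ and $N\,\mathbb Ep$ is an integer for every $p\in W_{\mathbb Z}$, then some $N$-run design is exact on $W$.*

Choosing $b$ of order $n^{2/3}$ gives the main result.

THEOREM 4. *For every integer $q\ge2$, there are constants $C$ and $n_0$ with the following property. If $n\ge n_0$ and $1\le t\le\theta n$, then an $\mathrm{OA}(N,n,q,t)$ exists for every multiple $N$ of $q^{\lfloor t/\theta\rfloor}$ with*
$$N\ge q^{nH_q(t/n)}\exp(Cn^{2/3}\log^2n).$$

Since $t/\theta\le nH_q(t/n)$, the least such multiple is at most twice the right-hand side. Together with (1), this gives the following.

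COROLLARY 1. *The bound (2) holds for every $q\ge2$. The fraction $N(n,q,\lfloor\tau n\rfloor)/q^n$ tends to zero exponentially if $\tau<1-1/q$, and stays bounded away from zero if $\tau>1-1/q$.*

3.2. *Comparison with product arrays.* Write $q=q_1\cdots q_k$, where $q_1>\cdots>q_k$ are powers of distinct primes. An array that is a subgroup of $\mathbb Z_q^n$ is the Cartesian product of its primary components, and each component has at least the same strength. Applying (1) to the components gives the next result.

COROLLARY 2. *Let $k\ge2$ and $1-1/q_1<\tau<1-1/q$. Every array of strength $\lfloor\tau n\rfloor$ that is a subgroup of $\mathbb Z_q^n$, or a Cartesian product of arrays with $q_1,\ldots,q_k$ levels, has $\Omega_\tau(q^n)$ runs. Other arrays of this strength have exponentially fewer runs.*

Table 1 lists the bounds for six levels. An entry $a$ stands for $a^{n+o(n)}$ runs. The last row applies (2) separately to two and three levels, and uses a complete factorial where (2) does not apply.

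TABLE 1
*Run sizes of six-level arrays of strength $\lfloor\tau n\rfloor$*

| $\tau$ | 0.1 | 0.25 | 0.5 | 0.7 | 0.8 |
|---|---|---|---|---|---|
| Rao's lower bound | 1.32 | 1.78 | 2.62 | 3.36 | 3.73 |
| Theorem 4 | 1.63 | 2.62 | 4.47 | 5.68 | 5.98 |
| Product construction | 2.05 | 3.66 | 5.66 | 6 | 6 |

Our proof gives no efficient construction. Unlike the arrays of [11], ours may contain repeated runs, and we do not know whether repetitions can be avoided at this size. We also do not determine the true exponent of $N(n,q,\lfloor\tau n\rfloor)$, which is unknown even for $q=2$.

**4. Proofs.** We use four published results.

(F1) [16] If all sublattices of a rank-$D$ lattice $\Gamma$ have determinant at least 1, then $\sum_{v\in\Gamma}e^{-\pi s^2\|v\|^2}\le3/2$ for $s=10(\log D+2)$.

(F2) [7] Among the nonzero sublattices of a lattice that minimize $\det^{1/\operatorname{rank}}$, one contains all the others.

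(F3) [20] If $\rho\le\kappa\le m-\rho$, the inclusion matrix of $\rho$-subsets against $\kappa$-subsets of an $m$-set has full row rank. Over $\mathbb Z$, it has a diagonal form whose entries are among $\binom{\kappa-i}{\rho-i}$, $0\le i\le\rho$.

Let $F$ be a translation-invariant space of dimension $D$, and define $K_x\in F$ by $f(x)=\langle f,K_x\rangle$ for $f\in F$. Then $\|K_x\|^2=D$ and $|K_x|\le D$. The matrix Chernoff inequality therefore takes the following form.

(F4) [18] For $M$ independent uniform points, with probability at least $1-2De^{-M/(12D)}$, the sample mean of $f^2$ lies between $\|f\|^2/2$ and $3\|f\|^2/2$ for all $f\in F$.

4.1. *Some lemmas.* Let $\mathcal M_d$ be the projection of $(U_d)_{\mathbb Z}$ onto $V_d$. Then $\mathcal M_c$ spans $E_c\oplus\cdots\oplus E_b$. For $\Omega\subset\{c,\ldots,b\}$, put $\Gamma_\Omega=\mathcal M_c\cap\bigoplus_{s\in\Omega}E_s$. Write $e_s=\dim E_s$.

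Let $L_s$ be the projection onto $E_s$ of the integer-valued functions of degree at most $s$. In one coordinate, the projection of $\mathbb Z^q$ onto the contrasts has rank $q-1$ and determinant $q^{-q/2}$. The lattice $L_s$ is an orthogonal sum of $s$th tensor powers of this one, so
$$\det L_s=\sigma^{-se_s/2}.\tag{4}$$
For $d<c$, we have $\mathcal M_d=L_d$.

LEMMA 1. *For every $\Omega$, $\det\Gamma_\Omega\ge(A\sigma^c)^{-\operatorname{rank}(\Gamma_\Omega)/2}$.*

PROOF. First let $\Omega=\{s\}$, and write $\Gamma_s$ for $\Gamma_\Omega$. In one coordinate, put
$$\delta=1[x=0],\qquad u=1-q\delta,\qquad m_a=1[x=a]-\delta\quad(1\le a\le q-2).$$
The functions $1,\delta,m_a$ form a basis of $\mathbb Z^q$. The functions $u,m_a$ form a basis of the integer contrasts, a lattice of determinant $q^{-(q-2)/2}$.

Take the products of $s$ factors of the form $u$ or $m_a$, in distinct coordinates. They form a basis of a full-rank sublattice $\Gamma_s^0$ of $\Gamma_s$. In a uniformly chosen basis element, the number $k$ of factors $m_a$ is binomial with parameters $s$ and $(q-2)/(q-1)$. Thus $\det\Gamma_s^0=q^{-e_s\mathbb Ek/2}$.

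An element of $\Gamma_s$ is the $E_s$-component of an integer-valued $y\in U_{c-1}\oplus E_s$. Its coefficients in this basis lie in $q^{-b}\mathbb Z$. Fix a product $\mu$ of $k$ factors $m_a$. Let $a_S$ be the coefficient of $\mu\prod_{i\in S}u_i$, where $S$ runs over the $(s-k)$-subsets of the other $b-k$ coordinates. Put
$$l_k=\max\{c-k,\ \min(s-k,b-s)\}.$$
Then $l_k\le s-k$ and $k+l_k\ge c$. Expand $y$ in products of $1,\delta,m_a$. For $|T|=l_k$, the coefficient of $\mu\prod_{i\in T}\delta_i$ is
$$(-q)^{l_k}\sum_{S\supset T}a_S,$$
so this number is an integer.

If $l_k=s-k$, it follows that $q^{l_k}a_S\in\mathbb Z$. Otherwise $b-s\le l_k<s-k$. Pass to complements, and apply (F3) with $m=b-k$, $\rho=b-s$ and $\kappa=m-l_k$. The denominator of $q^{l_k}a_S$ then divides a least common multiple of binomial coefficients with upper entries at most $b$. It also divides a power of $q$. A prime power dividing such a binomial coefficient is at most $b$.

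In both cases, $Qq^{l_k}a_S\in\mathbb Z$, where $Q=\prod_{p\mid q}p^{\lfloor\log_pb\rfloor}\le b^q$. Hence
$$\det\Gamma_s\ge\bigl(Q^2q^{\mathbb E(k+2l_k)}\bigr)^{-e_s/2}.$$
Now $k+2l_k\le\max(2c-k,b)$ and $\mathbb Ek\ge c(q-2)/(q-1)=2c-b$. So $\mathbb E(k+2l_k)\le b+\mathbb E|k-\mathbb Ek|\le b+\sqrt b$, and
$$\det\Gamma_s\ge\bigl(b^{2q}q^{b+\sqrt b}\bigr)^{-e_s/2}.\tag{5}$$

For general nonempty $\Omega$, put $s_0=\min\Omega$, $w=\lceil2\sqrt{b\log b}\rceil$ and $\Omega'=\Omega\cap[s_0,s_0+w]$. Let $J=\sum_iJ_i$, where $J_i$ sums a function over the $i$th coordinate. The operator $J$ preserves integrality and has eigenvalue $q(b-s)$ on $E_s$, so it preserves $\mathcal M_c$. For $s\in\Omega'$, the operator
$$\prod_{s'\in\Omega'\setminus\{s\}}\bigl(J-q(b-s')\bigr)$$
maps $\Gamma_{\Omega'}$ into $\Gamma_s$. It acts there as the projection onto $E_s$ times a nonzero integer of absolute value at most $(qb)^w$. Therefore
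$$\det\Gamma_{\Omega'}\ge\prod_{s\in\Omega'}(qb)^{-we_s}\det\Gamma_s.\tag{6}$$

Add the remaining $s\in\Omega$ in increasing order. Each step multiplies the determinant by that of a full-rank sublattice of $L_s$. For $i\ge0$, we have $e_{c+i+1}/e_{c+i}\le1-i/b$. Hence $e_s\le b^{-2}e_{s_0}$ for $s>s_0+w$, and $\sum_{s>s_0+w}se_s\le e_{s_0}$. By (4), these steps together multiply the determinant by at least $\sigma^{-e_{s_0}/2}$. The lemma follows from this, (5) and (6). □

The next three lemmas serve the proof of Theorem 2. For $d<c$, let $I_d$ be the set of points of $B$ with at most $d$ nonzero coordinates. For $d\ge c$, let $I_d=B$.

LEMMA 2. (a) *There are integers $\alpha(z,w)$ of absolute value at most $2^b$ such that $f(z)=\sum_{w\in I_d}\alpha(z,w)f(w)$ for all $f\in U_d$. Each $\alpha(\cdot,w)$ lies in $U_d$ and restricts on $I_d$ to the indicator of $w$.*

(b) *There is a list $T_d$ of at most $Cb\dim U_d$ points of $B$, containing $I_d$, on which the mean of $f^2$ is at least $\|f\|^2/4$ for all $f\in U_d$.*

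PROOF. Part (a) is Möbius inversion in the monomial basis, and is trivial for $d\ge c$. For (b), append $I_d$ to a sample supplied by (F4), and note that $|I_d|=\dim U_d$. □

Both parts remain true after a translation, and for functions with values in a Euclidean space. The following lemma is an instance of Maurey's sampling method [14].

LEMMA 3. *Let $P$ be the projection onto a translation-invariant space of dimension $D$. Let $z$ be integer-valued and $\rho>0$. There is a list of at most $2\rho\|z\|^2$ signed points such that*
$$\Bigl\|Pz-\rho^{-1}\sum\pm K_x\Bigr\|^2\le2D\|z\|^2/\rho.$$

PROOF. Let $X$ be the domain. Independently for each $x$, include $x$ with the sign of $z(x)$ a Poisson number of times, with mean $\rho|z(x)|/|X|$. The expected length of the list is $\rho\|z\|_1$, and the expected squared error is $D\|z\|_1/\rho$. In some outcome, each is at most twice its expectation. Finally, $\|z\|_1\le\|z\|^2$. □

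LEMMA 4. *Suppose that $\Gamma$ has rank at most $q^n$, and that every sublattice has determinant at least $\Delta^{-\operatorname{rank}/2}$. List $\Gamma$ in order of increasing distance from a point $a$. If $\lambda$ has position $\nu$, then $\nu-1$ has at most $Cn^2\Delta\|\lambda-a\|^2$ binary digits, where 0 has no digits.*

PROOF. At least $\nu$ lattice points have norm at most $2\|\lambda-a\|$. By (F1), $\nu\le3Z/2$, where $Z=\exp(Cn^2\Delta\|\lambda-a\|^2)$. If $\nu\ge2$, then $Z\ge4/3$, so $\nu\le Z^3$. The number of digits is $\lceil\log_2\nu\rceil\le2\log_2\nu$. □

The last two lemmas serve the proof of Theorem 3, and $W$ is as in that theorem. We write $|\cdot|$ for the ordinary Euclidean norm.

LEMMA 5. *Draw $m\ge n^2\dim W$ independent uniform points $x_i$. With probability $1-o(1)$, there are weights $w_i\ge1/(2m)$ such that $\sum_iw_if(x_i)=\mathbb Ef$ for all $f\in W$.*

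PROOF. Let $\xi_i$ be independent random signs. By Bernstein's inequality and a union bound over the $q^n$ points, both
$$m^{-1}\sum K_{x_i}-1\qquad\text{and}\qquad m^{-1}\sum\xi_iK_{x_i}$$
have expected supremum norm $o(1)$. Symmetrization and the contraction principle [12, Theorem 4.12] give
$$\mathbb E\sup_{f\in W,\ \|f\|_1\le1}\Bigl|m^{-1}\sum|f(x_i)|-\|f\|_1\Bigr|\le4\,\mathbb E\Bigl\|m^{-1}\sum\xi_iK_{x_i}\Bigr\|_\infty=o(1).$$
So, with probability $1-o(1)$, every $f\in W$ satisfies
$$\Bigl|\mathbb Ef-m^{-1}\sum f(x_i)\Bigr|\le\tfrac14\|f\|_1\le\frac1{2m}\sum|f(x_i)|.$$
By the Hahn–Banach theorem, the difference on the left equals $m^{-1}\sum g_if(x_i)$ for some fixed numbers $|g_i|\le1/2$. Take $w_i=(1+g_i)/m$. □

The final lemma is the discrete Gaussian argument of Banaszczyk [1] and of Micciancio and Regev [13].

LEMMA 6. *Suppose that evaluation at $x_1,\ldots,x_m$ embeds $W$ in $\mathbb R^m$, and that*
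$$\sum_{0\ne v\in\mathbb Z^m/W_{\mathbb Z}}\exp\bigl(-\pi s^2\operatorname{dist}(v,W)^2\bigr)\le\tfrac12.\tag{7}$$
*If $a\in\mathbb R^m$ has integer inner product with each element of $W_{\mathbb Z}$, there is $z\in\mathbb Z^m$ with $z-a\perp W$ and $z_i\ge a_i-s\sqrt{\log(4m)}$ for all $i$.*

PROOF. By (7), $W_{\mathbb Z}=W\cap\mathbb Z^m$. Integer functionals on $W_{\mathbb Z}$ therefore extend to $\mathbb Z^m$, so some $z_0\in\mathbb Z^m$ has $z_0-a\perp W$.

The dual of $\Lambda=\mathbb Z^m\cap W^\perp$ is the projection of $\mathbb Z^m$ onto $W^\perp$. By Poisson summation and (7), the sums $\sum_{u\in\Lambda+u_0}e^{-\pi|u|^2/s^2}$, for $u_0\in W^\perp$, are all within a factor 3 of one another.

Draw $u\in\Lambda+z_0-a$ with probability proportional to $e^{-\pi|u|^2/s^2}$. Completing the square gives $\mathbb Ee^{\lambda u_i}\le3e^{\lambda^2s^2/(4\pi)}$ for real $\lambda$. Hence $\Pr(u_i<-\alpha)\le3e^{-\pi\alpha^2/s^2}$. For $\alpha=s\sqrt{\log(4m)}$, these $m$ probabilities sum to less than 1. Take $z=a+u$ for an outcome that avoids all $m$ events. □

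4.2. *Proofs of theorems.*

PROOF OF THEOREM 1. The monomial basis shows that $\mathcal K_{r,j}$ is the orthogonal sum of the lattices
$$\mathcal M=\mathcal M_{d_1}\otimes\cdots\otimes\mathcal M_{d_r},\qquad\sum d_i=j,\quad d_i\le c.$$
The determinant of a sublattice of an orthogonal sum is a product of determinants of sublattices of the summands, whose ranks add up to its rank. By (3), it is thus enough to show that every sublattice of $\mathcal M$ satisfies
$$\log\det\Gamma\ge-\tfrac12\operatorname{rank}(\Gamma)\sum_i\log(A\sigma^{d_i}).\tag{8}$$

Let $G$ be the group generated by permutations of the $b$ factors and permutations of the levels within each factor. The spaces $E_s$ are absolutely irreducible and pairwise nonisomorphic representations of $G$. By (F2), we may assume that $\Gamma$ is the intersection of $\mathcal M$ with a $G^r$-invariant subspace. For $r=1$, (8) then follows from (4) and Lemma 1. The induction on $r$ follows Rémond's treatment of multiplicity-free actions [17].

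Write $\mathcal M=\mathcal M_{d_1}\otimes\mathcal M'$. The span of $\Gamma$ has the form $\bigoplus_iE_{s_i}\otimes F_i$, with rational subspaces $F_i$. Order the terms so that $f_i=\dim F_i$ is nonincreasing. Let $N_i$ be the projection onto $E_{s_i}$ of $\mathcal M_{d_1}\cap(E_{s_1}\oplus\cdots\oplus E_{s_i})$.

Filter $\Gamma$ in the same order. Its $i$th quotient is a full-rank sublattice of $N_i\otimes(\mathcal M'\cap F_i)$. Hence
$$\log\det\Gamma\ge\sum_if_i\log\det N_i+\sum_ie_{s_i}\log\det(\mathcal M'\cap F_i).$$
By the case $r=1$, all partial sums of $\log\det N_i+\frac12e_{s_i}\log(A\sigma^{d_1})$ are nonnegative. Summation by parts bounds the first sum below by $-\frac12\operatorname{rank}(\Gamma)\log(A\sigma^{d_1})$. The induction hypothesis bounds the second sum, and (8) follows. □

PROOF OF THEOREM 2. We count functions by describing them with short messages. This idea was used for Reed–Muller codes by Kaufman, Lovett and Porat [10], and our recursion resembles recursive decoding of those codes [5].

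For $m\le r$ and $j\le t$, we construct an encoder and a decoder, called scheme $(m,j)$. They share random choices, and both know a real function $h$ on $B^m$. Only the encoder knows an integer-valued function $y$. It sends a list of *hints*, from which the decoder computes $\phi\in W_{m,j}$. Put
$$e=(I-P_j)(y-h),\qquad\varepsilon=\|e\|^2,\qquad\eta=\frac1{8n+8},\qquad\Theta=n^4e^{C_1b}.$$
For every $y$ and $h$, the scheme will have the following properties. Expectations are over the shared choices.

(i) There is a random $p\in(W_{m,j})_{\mathbb Z}$ with $\mathbb E\|P_j(y-p-h)-\phi\|^2\le\eta\varepsilon$.

(ii) The expected number of hints is at most $(m+1)\Theta(A\beta)^m\gamma^{-j}\varepsilon$.

(iii) If $h=0$ and the list is empty, then $\phi=0$.

For $m=0$, take $p=y$ and $\phi=-h$, with no hints.

Let $m\ge1$. Regard functions on $B^m$ as functions of $z\in B$ with values in $\mathbb R^{B^{m-1}}$. Write $f^\ell$ for the result of applying $\Pi_\ell$ to these values. Then $f\in W_{m,j}$ exactly when, for all $\ell$, the function $f^\ell$ is of class $U_{j-\ell}$ in $z$. For $\ell>j$, this means $f^\ell=0$.

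The scheme has stages $\ell=j,j-1,\ldots,0$. The encoder maintains $p\in(W_{m,j})_{\mathbb Z}$, and both parties maintain $\psi\in W_{m,j}$. Initially both functions are zero, and before stage $\ell$ we have $\psi^k=0$ for $k\le\ell$. Put $g=y-p-h-\psi$. Let $a_\ell$ be the value of $\sum_{k>\ell}\|g^k\|^2$ before stage $\ell$, and let $a_{-1}$ be the final value of $\|g\|^2$.

*Stage $\ell$.* Put $d=j-\ell$. Translate $T_d$, $I_d$ and the coefficients $\alpha$ of Lemma 2 by one fresh uniform element of $B$.

For each $z\in T_d$, run scheme $(m-1,\ell)$ with fresh randomness. Use the integer-valued function $(y-p)(z)$ and the known function $(h+\psi)(z)$. The value of $\varepsilon$ for this call is $\sum_{k>\ell}\|g^k(z)\|^2$, whose mean over the translation is $a_\ell$. Let $v_z$ be the $\Pi_\ell$-component of the output, and let $p_z$ be the function in (i) for this call. Then
$$v_z=g^\ell(z)-\lambda_z+\xi_z,\qquad\lambda_z=\Pi_\ell p_z\in\mathcal K_{m-1,\ell},\qquad\mathbb E\|\xi_z\|^2\le\eta\,\mathbb Ea_\ell.$$

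The encoder adds $p'=\sum_{w\in I_d}\alpha(\cdot,w)p_w$ to $p$. This function lies in $(W_{m,j})_{\mathbb Z}$, and adding it leaves $g^k$ unchanged for $k>\ell$. Replace $\lambda_z$ by $\lambda_z-\Pi_\ell p'(z)$. The formula for $v_z$ remains valid, and now $\lambda_w=0$ for $w\in I_d$.

The function $f=g^\ell-e^\ell$ is of class $U_d$ in $z$. With $\omega_z=e^\ell(z)+\xi_z$, we have $v_z=f(z)-\lambda_z+\omega_z$. Lemma 2(a) gives
$$\sum_{w\in I_d}\alpha(z,w)v_w-v_z=\lambda_z+\sum_{w\in I_d}\alpha(z,w)\omega_w-\omega_z.$$
The decoder knows the left side. The encoder identifies $\lambda_z$ by its position in order of distance from that point, with a fixed rule for ties. It sends one hint per binary digit. By Theorem 1 and Lemma 4, the number of these hints in the stage is at most
$$n^2e^{Cb}(A\beta)^{m-1}\gamma^{-\ell}\sum_{z\in T_d}\|\omega_z\|^2.\tag{9}$$

The decoder now knows $f(z)+\omega_z$ on $T_d$. It fits a function of class $U_d$ by least squares and adds the fit to $\psi$. This ends the stage.

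Write the fit as $f+\zeta$. By Lemma 2(b), $\|\zeta\|^2$ is at most four times the mean of $\|\omega_z\|^2$ on $T_d$. The new $g^\ell$ is the orthogonal sum $e^\ell-\zeta$. Therefore
$$\mathbb Ea_{\ell-1}\le(1+8\eta)\mathbb Ea_\ell+9\|e^\ell\|^2.$$
Since $a_j=\sum_{k>j}\|e^k\|^2$ and $j\le n$, we obtain
$$\mathbb Ea_\ell\le25\varepsilon,\qquad-1\le\ell\le j.\tag{10}$$

*Final step.* Let $y_1$ be $h+\psi$ rounded pointwise to the nearest integer, and put $y_2=y-p-y_1$. Then $|y_2|\le2|g|$ pointwise, so $\mathbb E\|y_2\|^2\le100\varepsilon$. Apply Lemma 3 to $y_2$ with $\rho=200\dim W_{m,j}/\eta$, and send each signed point as a hint. The decoder outputs
$$\phi=P_j(y_1-h)+\rho^{-1}\sum\pm K_x.$$
Property (i) follows from Lemma 3, and (iii) follows by induction.

It remains to check (ii). By (10), Lemma 2(b) and (3), the recursive calls use on average at most
$$25\varepsilon\sum_{d=0}^j|T_d|\,m\Theta(A\beta)^{m-1}\gamma^{-(j-d)}\le m\Theta(A\beta)^m\gamma^{-j}\varepsilon$$
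hints, because $A\ge Cb^2$. By (9) and (10), the binary digits of all stages number at most $n^3e^{Cb}(A\beta)^m\gamma^{-j}\varepsilon$ on average. The final step uses at most $Cn(2b\beta)^m\gamma^{-j}\varepsilon$ hints on average. These last two quantities sum to at most $\Theta(A\beta)^m\gamma^{-j}\varepsilon$. This proves (ii).

Label each hint with its address in the recursion, so that every call can read its own part of the list. The number of possible labelled hints is less than $e^{n^2}-1$. Once the shared choices and $h$ are fixed, lists of at most $k$ hints therefore give at most $e^{n^2k}$ outputs.

Now take $(m,j)=(r,t)$ and $h=0$. Let $\varepsilon>0$ be arbitrary and $y\in Y(\varepsilon)$. By Markov's inequality, with probability at least $1/3$ there are at most $3R\varepsilon$ hints and $\|y-p-\phi\|^2\le4\varepsilon$. Call this a *success* for $y$. If $3R\varepsilon<1$, a success has $\phi=0$ by (iii), which proves (a).

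For (b), consider a finite subset of $Y(\varepsilon)$ whose members are more than $4\sqrt\varepsilon$ apart modulo $W_{\mathbb Z}$. For some value of the shared choices, at least a third of its members succeed, and their outputs are distinct. So the subset has at most $3\exp(3n^2R\varepsilon)$ members. Take $Y_0$ to be a maximal such subset. □

PROOF OF THEOREM 3. Put $M=n^2R$. Draw independent uniform samples $S_1$ and $S_2$ of sizes $M$ and $n^3M$, and let $m$ be their total size. With probability $1-o(1)$, both samples satisfy the inequalities in (F4), and their union has the weights of Lemma 5. We show that (7) also holds with probability $1-o(1)$, for $\pi s^2=6n^5$.

Fix $S_1$ satisfying (F4). For $v\in\mathbb Z^{S_1}$, let $f_v\in W$ be its least squares fit, and let $d_v$ be the Euclidean norm of the residual. Let $\varepsilon_v$ be the mean, over all of $\mathbb Z_q^n$, of the squared distance from $f_v(x)$ to the nearest integer. Both $d_v$ and $\varepsilon_v$ depend only on $v$ modulo $W_{\mathbb Z}$.

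Let $v'\in\mathbb Z^{S_2}$. Let $f$ be the least squares fit to $(v,v')$, and let $d$ be the norm of its residual. Then
$$d^2=d_v^2+|f-f_v|_{S_1}^2+|v'-f|_{S_2}^2.$$
If $S_2$ satisfies (F4), then $|f-f_v|_{S_2}^2\le3n^3|f-f_v|_{S_1}^2$. Consequently,
$$\pi s^2d^2\ge n^2d_v^2+n^2|v'-f_v|_{S_2}^2.\tag{11}$$

If $u$ is at distance $\delta$ from $\mathbb Z$, then
$$\sum_{k\in\mathbb Z}e^{-n^2(u-k)^2}\le1-\delta^2+3e^{-n^2/4}.$$
Also $m=e^{O(n)}$. Insert (11) in the sum (7). The terms with $v=0$ and $v'\ne0$ contribute $o(1)$. Sum the other terms over $v'$ and average the resulting bound over $S_2$. The result is at most $1+o(1)$ times
$$\Xi=\sum_{0\ne v\in\mathbb Z^{S_1}/W_{\mathbb Z}}\exp(-n^2d_v^2-n^3M\varepsilon_v).$$
By Markov's inequality, it suffices to show that $\Xi=o(1)$, uniformly in $S_1$. Group the terms according to $k=\lfloor3R\varepsilon_v\rfloor$. Rounding $f_v$ gives an integer-valued function at distance $\sqrt{\varepsilon_v}$ from $f_v$.

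For $k=0$, property (a) gives $p\in W_{\mathbb Z}$ with $\|f_v-p\|\le3\sqrt{\varepsilon_v}$. Hence
$$|v-p|^2\le2d_v^2+27M\varepsilon_v,$$
and the term is at most $\exp(-n^2|v-p|^2/2)$. The vectors $v-p$ are nonzero and distinct. These terms therefore sum to at most $(1+3e^{-n^2/2})^M-1=o(1)$.

For $k\ge1$, apply (b) with $\varepsilon=(k+1)/(3R)$, and project $Y_0$ onto $W$. This gives at most $3e^{(k+1)n^2}$ functions $\phi\in W$. For each $v$ in the group, one of them satisfies $\|f_v-p-\phi\|\le5\sqrt\varepsilon$ for some $p\in W_{\mathbb Z}$. Thus
$$|v-p-\phi|_{S_1}^2\le2d_v^2+25(k+1)n^2.$$
For each $\phi$, we have
$$\sum_{u\in\mathbb Z^{S_1}}\exp\bigl(-n^2|u-\phi|_{S_1}^2/2\bigr)\le(1+3e^{-n^2/8})^M\le2.$$
Since $n^3M\varepsilon_v\ge kn^5/3$, the group contributes at most
$$6\exp\bigl((k+1)(n^2+13n^4)-kn^5/3\bigr).$$
The sum of these bounds over $k\ge1$ is $o(1)$. Hence $\Xi=o(1)$.

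Choose samples with all the stated properties, and apply Lemma 6 with $a_i=Nw_i$. The inner product of $a$ with $p\in W_{\mathbb Z}$ is $N\,\mathbb Ep$, an integer. Moreover, $a_i\ge N/(2m)\ge n^4/4$, whereas $s\sqrt{\log(4m)}=O(n^3)$. So the integers $z_i$ are positive, and
$$\sum_iz_if(x_i)=N\,\mathbb Ef\qquad(f\in W).$$
Use the run $x_i$ exactly $z_i$ times. Taking $f=1$ shows that the design has $N$ runs. □

PROOF OF THEOREM 4. Put $\tau=t/n$, $b=q\lceil n^{2/3}\rceil$, $r=\lceil n/b\rceil$ and $n'=rb$. Let
$$\gamma_*=\frac{\tau}{(q-1)(1-\tau)}\le1,\qquad\gamma=\min(\gamma_*,1-1/b).$$
Since $\gamma_*^{-t}(1+(q-1)\gamma_*)^n=q^{nH_q(\tau)}$, we have
$$\beta^r\gamma^{-t}\le q^{nH_q(\tau)+b}e^{2n/b}.$$
Also $r\log A=O(n^{2/3}\log^2n)$. Hence Theorem 2 holds for $W=W_{r,t}$, on $n'$ factors, with
$$R\le q^{nH_q(\tau)}\exp\bigl(O(n^{2/3}\log^2n)\bigr).$$
For large $n$, this is at most $q^{2n'}$.

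The lattice $W_{\mathbb Z}$ has a basis of monomials of degree at most $\lfloor t/\theta\rfloor$, and a monomial of degree $s$ has mean $q^{-s}$. So $N\,\mathbb Ep$ is an integer for every $p\in W_{\mathbb Z}$. Theorem 3 gives an $N$-run design that is exact on $W$, and hence has strength $t$. Deleting $n'-n$ columns completes the proof. □
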